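# Manifolds of mappings on non-compact manifolds and their exponential laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the $C^s$-mappings from a non-compact manifold $M$ to a manifold $N$ form a smooth manifold which satisfies the exponential law. For finite-dimensional $M$ and $N$ and every $0\le s\le\infty$, such a structure exists in the compact-open $C^s$-topology if and only if $C(M,N)$ has the homotopy type of a CW complex. The method also shows that $C^\infty(M,K)$ is a regular Lie group for every regular Lie group $K$ and every connected manifold $M$ with finitely generated homology.

## 1 Introduction and statement of results

This paper solves the existence problem for manifolds of mappings which have a non-compact source and obey the exponential law. The setting is Keller's $C^r_c$-calculus in locally convex spaces, together with the calculus of $C^{r,s}$-mappings of Alzaareer and Schmeding [1]. Throughout, $r,s\in\mathbb N_0\cup\{\infty\}$.

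Let $M$ be a finite-dimensional manifold and $N$ a manifold. Following [2] and [6], we call a smooth manifold structure on $C^s(M,N)$ *pre-canonical* if

$$g\colon L\to C^s(M,N)\text{ is }C^r\iff g^\wedge\colon L\times M\to N,\ (l,x)\mapsto g(l)(x),\text{ is }C^{r,s}\tag{1}$$

for all $r$ and all manifolds $L$ modelled on locally convex spaces (possibly with rough boundary). There is at most one such structure. It is called *canonical* if its topology is the compact-open $C^s$-topology.

Canonical structures exist if $N$ is a locally convex space [1], and if $M$ is compact and $N$ is finite-dimensional [2]. For non-compact $M$ the classical charts are unavailable, because a compact-open neighbourhood puts no restriction on a map outside a compact set. The compact-open topology is therefore commonly regarded as unsuitable (see, e.g., [17, 3.1]). The standard substitute [13] has a much finer topology and violates (1).

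We show that the only obstruction is homotopical. A topological space is *semilocally contractible* if each point has an open neighbourhood whose inclusion map is null-homotopic. The manifold $M$ is *finitely dominated* if $\mathrm{id}_M$ is homotopic to a map with relatively compact image. Theorem 4.11 and Corollary 4.12 contain:

**Theorem A.** *Let $M$ and $N$ be finite-dimensional manifolds of positive dimension, with $M$ non-compact. For each $s\in\mathbb N_0\cup\{\infty\}$, the following are equivalent:*

(a) *$C^s(M,N)$ admits a canonical smooth manifold structure.*

(b) *$C(M,N)$ is semilocally contractible in the compact-open topology.*

(c) *$C(M,N)$ has the homotopy type of a CW complex.*

*The model space at $f$ is then the Fréchet space of all $C^s$-sections of $f^*TN$. If $M$ is finitely dominated, the conditions hold for every $N$.*

Thus the answer is independent of $s$ and depends only on the homotopy types of $M$ and $N$. It is positive for the interior of every compact manifold with boundary, and for every contractible manifold. The closest topological result is due to Smrekar and Yamashita [18]: under mild assumptions, a space of continuous maps which has CW homotopy type is a topological Hilbert manifold. Their charts carry no differentiability.

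One may also leave the topology unspecified. For a topological space $X$, let $X^{\rm arc}$ be $X$ with the *arc topology*, which has the path components of open sets as a basis.

**Theorem B.** *For $M$, $N$ and $s$ as in Theorem A, the set $C^s(M,N)$ admits a pre-canonical manifold structure if and only if $C(M,N)^{\rm arc}$ is semilocally contractible. Its topology is then the arc topology.*

Neeb and Wagemann [14] asked when $C^\infty(M,K)$ is a Lie group, for a regular Lie group $K$ with Lie algebra $\mathfrak k$. They noted that local contractibility is necessary. They obtained Lie group structures if the universal cover of $K$ is diffeomorphic to a locally convex space, or if $M\cong\mathbb R^k\times C$ with $C$ compact. Glöckner and Schmeding [6] treated finite orders of differentiability on products whose non-compact factors are one-dimensional, assuming at least one derivative in these factors. In Section 5 we prove:

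**Theorem C.** *Let $M$ be a connected non-compact finite-dimensional manifold such that $H_*(M;\mathbb Z)$ is finitely generated. For every regular Lie group $K$ modelled on a locally convex space, $C^\infty(M,K)$ has a canonical manifold structure, which makes it a regular Lie group with Lie algebra $C^\infty(M,\mathfrak k)$. If $\dim K<\infty$, the corresponding statement holds for $C^s(M,K)$, for every $s$.*

Even $C(\mathbb R,SU(2))$ is not covered by the earlier results just quoted. For finite-dimensional $K$ and arbitrary connected $M$, Proposition 5.4 gives a necessary and sufficient condition for the existence of the Lie group structure sought in [14]. We do not treat the holomorphic version of their question.

**Further applications.**

(a) Theorems A and B are proved for sections of fibre bundles. In particular, the full gauge group of a finite-dimensional principal bundle over a finitely dominated manifold is a Fréchet–Lie group in the compact-open $C^s$-topology. Its group operations are smooth by (1).

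(b) If $M$ is connected, $\pi_1(M)$ is finitely generated and $N$ is aspherical, then $C(M,N)$ has CW homotopy type [8]. Hence Theorem A applies.

(c) The group $C^s(\mathbb R^2\setminus\mathbb Z^2,SU(2))$ has no pre-canonical structure, for any $s$ (Remark 4.13).

**Method.** Cartan's development identifies the space of based paths in the mapping space with a vector space. A local section of the endpoint map then exhibits a neighbourhood in the mapping space as a direct factor of an open subset of that vector space. We remove the other factor by an infinite shift. This is a local, non-linear form of the Eilenberg swindle and of Pełczyński's decomposition method [16]; Toruńczyk's factor theorem [19] is a topological analogue.

The shift leaves a large linear factor, which the mapping space absorbs by Lemmas 4.8 and 4.9. For $s=0$, smooth bump functions are lacking. We replace them by locally finite sums, as in Kuiper's smooth norm on $c_0$ (see [3]), applied to local averages, as in the degree theory of [4].

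## 2 Preliminaries

**Basic notation.** Finite-dimensional manifolds are second countable, of pure dimension and without boundary, and $Q$ always denotes one. We abbreviate $C^s(Q):=C^s(Q,\mathbb R)$. Fix a smooth non-decreasing function $\theta\colon\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,\frac13]$ and $\theta=1$ on $[\frac23,\infty)$. For locally convex spaces, $E\prec F$ means that $E$ is isomorphic to a complemented subspace of $F$.

**2.1.** We use the following results from [1].

(a) (Theorem 4.6.) For a locally convex space $F$, the map $g\mapsto g^\wedge$ is an isomorphism of topological vector spaces $C^r(L,C^s(Q,F))\to C^{r,s}(L\times Q,F)$. This also holds with $[0,1]$ in place of $Q$. In particular, the evaluation map $C^s(Q,F)\times Q\to F$ is $C^{\infty,s}$.

(b) (Corollary 3.8, Lemmas 3.17 and 3.18.) Interchanging the variables turns a $C^{r,s}$-map into a $C^{s,r}$-map. A $C^{r,s}$-map remains $C^{r,s}$ when followed by a smooth map, or when preceded by the product of a $C^r$-map and a $C^s$-map.

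(c) (Theorem 5.6, Proposition 5.9.) Let $Z$ be open in a locally convex space and let $G\colon[0,1]\times(\mathbb R^a\times Z)\to\mathbb R^a$ be $C^{\nu,\infty}$. The maximal solutions of $y'=G(t,y,z)$, $y(0)=y_0$, form a $C^{\nu+1,\infty}$-map on an open subset of $[0,1]\times(\mathbb R^a\times Z)$.

We need a language for sets which are not yet known to be manifolds.

**Definition 2.2.** A *space* is a topological space $X$ together with distinguished continuous maps $L\to X$, called *$C^r$-plots*, for all $r$ and $L$ as in (1). A *morphism* is a continuous map which takes $C^r$-plots to $C^r$-plots for every $r$. We write $\cong$ for isomorphism. Only the following spaces occur:

- manifolds, with the $C^r$-maps as $C^r$-plots;
- $C^s(Q,Y)$ for a manifold $Y$, with the compact-open $C^s$-topology, where $g$ is a $C^r$-plot if $g^\wedge$ is $C^{r,s}$;
- subsets and finite products of spaces;
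- $X^{\rm arc}$ for a space $X$, with the plots of $X$.

A continuous map from a locally path connected space to $X$ is continuous into $X^{\rm arc}$. So the last item makes sense, and $X\mapsto X^{\rm arc}$ is a functor which preserves finite products and homotopies and leaves manifolds unchanged.

Morphisms between manifolds are just smooth maps. By 2.1(a), the two structures on a locally convex space $C^s(Q,F)$ agree. Pushforwards and pullbacks by smooth maps are morphisms (see [6, Section 3] for continuity).

Being a plot is a local property. Hence, if $C^s(M,N)$ is covered by open sets isomorphic to open subsets of locally convex spaces, these isomorphisms form the atlas of a canonical structure. Such a cover of $C^s(M,N)^{\rm arc}$ gives a pre-canonical structure.

**Lemma 2.3.** *Let $\iota\colon Z\to\tilde Z$ be a morphism from a space to a manifold, and let $\phi\colon Z\to C^s(Q,Y)$ be a map. Suppose that near each point of $Z\times Q$ we have $\phi(z)(x)=\Phi(\iota(z),x)$, for a $C^{\infty,s}$-map $\Phi$ on an open subset of $\tilde Z\times Q$. Then $\phi$ is a morphism.*

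*Proof.* The derivatives of $\phi(z)(x)$ in $x$ of order at most $s$ are continuous in $(z,x)$, so $\phi$ is continuous. It preserves plots by 2.1(b). ∎

**2.4.** For a locally convex space $E$, let $c_0(E)$ be the space of null sequences in $E$, with the seminorms $\sup_kp(w_k)$. Let $\mathfrak s(E)$ be the space of sequences for which all the seminorms $\sup_kk^jp(w_k)$, $j\in\mathbb N_0$, are finite. Here $p$ runs through the continuous seminorms on $E$.

The letter $\Lambda$ stands for $c_0$ or $\mathfrak s$, and also for $\Lambda(\mathbb R)$. There are the standard isomorphisms

$$\Lambda(\Lambda(E))\cong\Lambda(E),\qquad\Lambda(E^{\mathbb N})\cong\Lambda(E)^{\mathbb N},\qquad C^s(Q,\Lambda)\cong\Lambda(C^s(Q)).$$

The first comes from the diagonal enumeration of $\mathbb N^2$, the others from taking coordinates.

**Lemma 2.5.** *Let $M$ be non-compact of dimension $m\geq1$.*

(a) *If $s<\infty$, then $c_0(C^s(M))^{\mathbb N}\prec C^s(M)$.*

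(b) *If $F$ is Mackey complete and $\dim Q\ge1$, then $\mathfrak s(C^\infty(Q,F))^{\mathbb N}\prec C^\infty(M,F)$.*

*Proof.* Let $a=\dim Q\ge1$ and $\mathbb A=\{y\in\mathbb R^a:\frac12\le|y|\le1\}$. Choose open embeddings $\kappa_i\colon\mathbb R^a\to Q$ and smooth functions $\psi_i$, for $i\in\mathbb N$, such that the supports $\operatorname{supp}\psi_i\subseteq\kappa_i(\mathbb A)$ are locally finite and $\sum\psi_i^2=1$. The identity of $C^s(Q,F)$ is the composite of

$$f\mapsto\big((\psi_if)\circ\kappa_i\big)_i\qquad\text{and}\qquad(b_i)_i\mapsto\sum_i\psi_i\cdot(b_i\circ\kappa_i^{-1}).\tag{2}$$

A non-compact $a$-manifold $Q'$ contains a locally finite sequence of disjoint open copies of $\mathbb R^a$. Hence $C^s(Q,F)\prec C^s(Q',F)$. Note also that $C^s(Q,F)^{\mathbb N}=C^s(Q\times\mathbb N,F)$.

(a) Take $Q=M$, and let $\mathcal B\subseteq C^s(\mathbb R^m)$ consist of the functions supported in $\mathbb A$. Choose a smooth $\chi$ which equals $1$ on $\mathbb A$ and is supported in $\{\frac14<|y|<2\}$. Write $Tb$ for the Taylor polynomial of order $s$ of $b$ at $0$. By Taylor's theorem,

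$$(b_k)_k\mapsto\sum_k4^{-ks}b_k(4^k\,\cdot)\qquad\text{and}\qquad b\mapsto\big(4^{ks}\chi\cdot(b-Tb)(4^{-k}\,\cdot)\big)_k$$

are continuous linear maps $c_0(\mathcal B)\to C^s(\mathbb R^m)\to c_0(C^s(\mathbb R^m))$. The summands in the first map have disjoint supports, and their sum has vanishing Taylor polynomial. So the composite is the inclusion. Together with (2), this gives $c_0(C^s(M))^{\mathbb N}\prec C^s(\mathbb R^m)^{\mathbb N}\prec C^s(M)$.

(b) In a Mackey complete space, smooth curves have integrals and rapidly decreasing series converge. So Fourier expansion gives $C^\infty(\mathbb T^a,F)\cong\mathfrak s(F)$ for every $a\geq1$. Therefore

$$\mathfrak s(C^\infty(Q,F))^{\mathbb N}\prec\mathfrak s(C^\infty(\mathbb T^a\times\mathbb N,F))^{\mathbb N}\cong\mathfrak s(F)^{\mathbb N}\cong C^\infty(\mathbb T^m\times\mathbb N,F)\prec C^\infty(M,F).\qquad∎$$

## 3 Charts from product decompositions

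**Lemma 3.1.** *Let $E$ and $F$ be locally convex spaces, $W\subseteq E$ an open $0$-neighbourhood and $\mu\colon W\to F$ a smooth map with $\mu(0)=0$. Then $\Lambda(W):=\Lambda(E)\cap W^{\mathbb N}$ is open, and $\Lambda(\mu)\colon\Lambda(W)\to\Lambda(F)$, $(w_k)\mapsto(\mu(w_k))$, is smooth.*

*Proof.* Fix $w\in\Lambda(W)$ and a continuous seminorm $q$ on $F$. The set $C=\{0,w_1,w_2,\dots\}$ is compact. Hence there is a continuous seminorm $p$ on $E$ such that $C':=C+\{p\le1\}\subseteq W$ and

$$q(d\mu(x,h))\le p(h),\qquad q(d^{(2)}\mu(x,h,h))\le p(h)^2\qquad(x\in C',\ h\in E).$$

In particular, $\Lambda(W)$ is open. For large $k$ we have $q(\mu(w_k))\le p(w_k)$, so $\Lambda(\mu)(w)\in\Lambda(F)$. If $p(h)\le1$, then for all $k$

$$q\big(\mu(w_k+h)-\mu(w_k)\big)\le p(h),\qquad q\big(\mu(w_k+h)-\mu(w_k)-d\mu(w_k,h)\big)\le p(h)^2.$$

Thus $\Lambda(\mu)$ is continuous, and its directional derivatives exist and are given by $\Lambda(d\mu)$. The map $d\mu\colon W\times E\to F$ again satisfies the hypotheses, so induction completes the proof. ∎

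**Proposition 3.2.** *Let $X$ be a space, $U\subseteq X$ an open subset and $E$ a locally convex space. Assume that*

(a) *$U\times\Omega$ is isomorphic to an open subset of $E$, for some non-empty space $\Omega$;*

(b) *$X\cong X'\times\Lambda(E)^{\mathbb N}$, for some space $X'$.*

*Then every $x\in U$ has an open neighbourhood in $X$ which is isomorphic to an open subset of $\Lambda(E)$.*

*Proof.* Let $\phi\colon U\times\Omega\to W\subseteq E$ be an isomorphism as in (a), with inverse $(a,b)$. After a translation, $0\in W$. The formula $w*w':=\phi(a(w),b(w'))$ defines a morphism $W\times W\to W$, hence a smooth map, and $0*0=0$. Consider the maps

$$U\times\Lambda(W)\to\Lambda(W),\qquad(u,w)\mapsto\big(\phi(u,b(w_1)),\,w_1*w_2,\,w_2*w_3,\dots\big),$$

$$\Lambda(W)\to U\times\Lambda(W),\qquad w\mapsto\big(a(w_1),\,(w_2*w_1,\,w_3*w_2,\dots)\big).$$

Both are morphisms, by Lemma 3.1 and the shift isomorphism $\Lambda(E)\cong E\times\Lambda(E)$. They keep all $\Omega$-coordinates in place and shift the $U$-coordinates in opposite directions. So they are mutually inverse, and $U\times\Lambda(W)\cong\Lambda(W)$.

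In (b) we may assume, after a translation, that $x$ corresponds to a point $(x',0)$. A linear isomorphism $\Lambda(E)^{\mathbb N}\cong\Lambda(E)^{\mathbb N}\times\Lambda(E)$ now yields an isomorphism $X\to X\times\Lambda(E)$ which sends $x$ to $(x,0)$. The preimage of $U\times\Lambda(W)$ is the required neighbourhood. ∎

## 4 The exponential law for sections of fibre bundles

**4.1.** Let $M$ be non-compact of dimension $m\geq1$. Let $B\to M$ be a smooth fibre bundle whose typical fibre $N$ has finite dimension $n\geq1$. Write $\Gamma^s\subseteq C^s(M,B)$ for the space of its $C^s$-sections. Canonical and pre-canonical structures on $\Gamma^s$ are defined by (1).

A proper embedding $B\to\mathbb R^d$ realizes $B$ as a closed submanifold of $M\times\mathbb R^d$, with fibres $N_x\subseteq\mathbb R^d$. Each $N_x$ is then a complete Riemannian manifold, and $\Gamma^s$ is a subspace of $C^s(M,\mathbb R^d)$. Using a fibrewise tubular neighbourhood, we choose:

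- an open set $\mathcal N\subseteq M\times\mathbb R^d$ containing $B$, and a smooth family of retractions $\pi_x\colon\mathcal N_x\to N_x$;
- a smooth $\varepsilon\colon M\times\mathbb R^d\to(0,\infty)$ such that $\mathcal N_x$ contains the open ball of radius $\varepsilon(x,y)$ about each $y\in N_x$;
- a bounded smooth map $P\colon M\times\mathbb R^d\to\operatorname{End}(\mathbb R^d)$ such that $P_x(y)$ is the orthogonal projection onto $T_yN_x$ for $y\in N_x$.

The class of paths we use depends on $s$.

- If $s=\infty$, put $\nu=\infty$, $\Lambda=\mathfrak s$ and $A=C^\infty([0,1])$.
- If $s<\infty$, put $\nu=0$ and $\Lambda=c_0$. Let $A$ be the little Hölder space of all $u\colon[0,1]\to\mathbb R$ with $|u(t)-u(t')|=o(|t-t'|^{1/2})$ uniformly.

In both cases $A$ is a topological algebra which is invariant under $t\mapsto1-t$, and there are continuous inclusions $C^{\nu+1}([0,1])\subseteq A\subseteq C^\nu([0,1])$. Moreover $A\cong\Lambda$, by [12, §29] and by Ciesielski's theorem [5], respectively. Put $A_1=\{c\in C^1([0,1]):c'\in A\}\cong\mathbb R\times A$.

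**Lemma 4.2.** *Let $Z$ be a manifold without boundary.*

(a) *Let $G\colon Z\times\mathbb R^a\to\operatorname{Hom}(\mathbb R^b,\mathbb R^a)$ be smooth. The set of $(z,y_0,u)\in Z\times\mathbb R^a\times A^b$ for which $y'=G(z,y)u$, $y(0)=y_0$, is solvable on $[0,1]$ is open. The solution $y\in A_1^a$ depends smoothly on $(z,y_0,u)$.*

(b) *If $\Phi\colon Z\times\mathbb R\times\mathbb R^a\to\mathbb R^b$ is smooth, then so is $Z\times A_1^a\to A_1^b$, $(z,c)\mapsto\Phi(z,\cdot,c(\cdot))$.*

*Proof.* By 2.1, the set in (a) is open and both maps are smooth with values in $C^{\nu+1}$. Their $t$-derivatives are $G(z,y)u$ and $\partial_t\Phi+\partial_y\Phi\cdot c'$. The coefficients $G(z,y)$, $\partial_t\Phi$ and $\partial_y\Phi$ are likewise smooth with values in $C^{\nu+1}$. As $A$ is a topological algebra, the $t$-derivatives are smooth with values in $A$. ∎

For $f_1\in\Gamma^\infty$, define

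$$\mathcal P=\{c\in C^s(M,A_1^d):c(x)(t)\in N_x\text{ and }c(x)(0)=f_1(x)\text{ for all }x,t\},$$

$$E=\{u\in C^s(M,A^d):u(x)(t)\in T_{f_1(x)}N_x\text{ for all }x,t\}.$$

Let $\operatorname{ev}\colon\mathcal P\to\Gamma^s$ be evaluation at $t=1$, and put $\Omega=\operatorname{ev}^{-1}(f_1)$. The projections $P_x(f_1(x))$ show that $E\prec C^s(M,A^d)\cong\Lambda(C^s(M))$. By 2.4 and Lemma 2.5,

$$\Lambda(E)^{\mathbb N}\prec C^s(M).\tag{3}$$

**Lemma 4.3.** *The space $\mathcal P$ is isomorphic to $E$.*

*Proof.* Fix $x$. Since $N_x$ is complete, Cartan's development is a bijection between continuous curves $u$ in $T_{f_1(x)}N_x$ and $C^1$-curves $c$ in $N_x$ starting at $f_1(x)$ (cf. [9, Chapter IV, §4]). It is described by

$$c'=\Pi u,\qquad\Pi'=dP_x(c,\Pi u)\,\Pi,\qquad c(0)=f_1(x),\quad\Pi(0)=P_x(f_1(x)).$$

Here $\Pi(t)$ is $\Pi(0)$ followed by parallel transport along $c$. Conversely, $\Pi$ is recovered from the linear equation $\Pi'=dP_x(c,c')\Pi$, and then $u=\Pi^{\mathsf T}c'$.

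Lemma 4.2(a) applies to both systems for $(c,\Pi)$, with the controls $u$ and $c'$, respectively. So both directions are restrictions of smooth maps on open subsets of $M\times A^d$ and $M\times A_1^d$. Now apply Lemma 2.3. ∎

In particular, $\mathcal P$ is locally path connected, so $\operatorname{ev}$ is also a morphism into $(\Gamma^s)^{\rm arc}$. In 4.4–4.7 we treat two cases at once: either all the spaces $\Gamma^s$ carry their compact-open $C^s$-topologies, or all carry the associated arc topologies.

**Lemma 4.4.** *Let $U\subseteq\Gamma^s$ be open and let $\sigma\colon U\to\mathcal P$ be a morphism with $\operatorname{ev}\circ\sigma=\mathrm{id}_U$. Then $\operatorname{ev}^{-1}(U)\cong U\times\Omega$.*

*Proof.* For $(x,\gamma,t)\in M\times A_1^d\times\mathbb R$, let $\Phi(x,\gamma,t,\cdot)\colon\mathbb R^d\to\mathbb R^d$ be the flow from $\lambda=0$ to $\lambda=1$ of

$$y'(\lambda)=t\,P_x(y(\lambda))\,\gamma'(\lambda).$$

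It exists because $P$ is bounded. By Lemma 4.2(a), both $\Phi$ and the inverse flow are smooth in all variables. They preserve $N_x$ and are the identity for $t=0$. If $\gamma$ runs in $N_x$, then $\Phi(x,\gamma,1,\gamma(0))=\gamma(1)$.

For $\gamma,c\in\mathcal P$ put $(\gamma\oplus c)(x)(t)=\Phi(x,\gamma(x),t,c(x)(t))$. Define $\gamma\ominus c$ in the same way, using the inverse flow. By Lemmas 4.2(b) and 2.3, these are morphisms $\mathcal P\times\mathcal P\to\mathcal P$. The required isomorphism is $(f,c)\mapsto\sigma(f)\oplus c$, with inverse $c\mapsto(\operatorname{ev}c,\ \sigma(\operatorname{ev}c)\ominus c)$. ∎

Our next aim is to construct such local sections $\sigma$ from merely continuous homotopies.

**4.5.** Let $Z\subseteq\Gamma^s$ be open. Call $F\colon Z\times\mathbb R\times M\to\mathbb R^d$ *admissible* if, near each point,

$$F(f,t,x)=\Psi(f,t,x,f(x))$$

for a smooth map $\Psi$ on an open subset of $C^s(M,\mathbb R^d)\times\mathbb R\times M\times\mathbb R^d$. By Lemma 2.3, such an $F$ defines a morphism $Z\times\mathbb R\to C^s(M,\mathbb R^d)$.

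It also defines a morphism $Z\to C^s(M,C^\infty([0,1],\mathbb R^d))$. Indeed, near a given $(f,x)$, a finite partition of unity in $t$ provides one $\Psi$ which works for all $t\in[0,1]$. By 2.1(a), this $\Psi$ is a smooth map into $C^\infty([0,1],\mathbb R^d)$, and Lemma 2.3 applies again.

**Lemma 4.6.** *There are a morphism $R\colon\Gamma^0\to\Gamma^\infty$ and an admissible map $D$ on $\Gamma^0\times\mathbb R\times M$ such that $D(f,t,x)\in N_x$ and*

$$D(f,t,\cdot)=Rf\quad(t\le0),\qquad D(f,t,\cdot)=f\quad(t\geq1).$$

*Consequently, each inclusion $\Gamma^s\to\Gamma^0$ is a homotopy equivalence.*

*Proof.* It suffices to treat the compact-open topologies. Fix a Riemannian metric on $M$. For $k\in\mathbb N$, take a smooth partition of unity $(\rho_{ki})_i$ whose supports have diameter less than $1/k$, and points $x_{ki}\in\operatorname{supp}\rho_{ki}$. Then $S_kf=\sum_if(x_{ki})\rho_{ki}$ defines a continuous linear map $C(M,\mathbb R^d)\to C^\infty(M,\mathbb R^d)$, and

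$$S_kf\to f_*\text{ uniformly on compact sets as }(k,f)\to(\infty,f_*).\tag{4}$$

For real $\lambda$, put $S_\lambda=S_1+\sum_k\theta(\lambda-k)(S_{k+1}-S_k)$. For $\lambda\in[k,k+1]$, this is a convex combination of $S_k$ and $S_{k+1}$.

*Step 1: a scale which is smooth in $x$.* Let $\mathcal N'\subseteq\mathcal N$ be a closed neighbourhood of $B$ in $M\times\mathbb R^d$. Cover $M$ by compact sets $C_j$ admitting smooth functions $\chi_j\geq0$ with locally finite supports and $\chi_j|_{C_j}=1$.

Consider the pairs $(g,h)\in C^\infty(M,\mathbb R^d)^2$ such that the segment $[g(x),h(x)]$ lies in $\mathcal N_x$ for all $x\in C_j$. They form an open set. It contains the closed set defined by the same condition with $\mathcal N'$ in place of $\mathcal N$. Nuclear Fréchet spaces admit smooth partitions of unity [10, Theorem 16.10]. So there is a smooth $[0,1]$-valued function $\alpha_j$ which is $0$ on the closed set and $1$ outside the open set. Put

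$$a(f,x)=1+\sum_{j,k}k\,\chi_j(x)\,\alpha_j(S_kf,S_{k+1}f).$$

By (4), the sum is finite on a neighbourhood, in $C(M,\mathbb R^d)\times M$, of each point of $\Gamma^0\times M$. Hence $a$ is smooth there.

We have $S_\lambda f(x)\in\mathcal N_x$ for all $\lambda\geq a(f,x)$. Otherwise a term with $x\in C_j$ and $k=\lfloor\lambda\rfloor$ would give $a(f,x)\geq1+k>\lambda$. By Lemma 2.3,

$$Rf(x):=\pi_x\big(S_{a(f,x)}f(x)\big)$$

defines a morphism $\Gamma^0\to\Gamma^\infty$.

*Step 2: a scale which also depends on $f(x)$.* Put

$$b(f,x)=a(f,x)+\sum_kk\,\theta\!\left(\frac{|S_kf(x)-f(x)|^2}{\varepsilon(x,f(x))^2}\right).$$

By (4), this is locally a smooth function of $(f,x,f(x))$. As in Step 1, $|S_kf(x)-f(x)|<\varepsilon(x,f(x))$ for all $k\geq\lfloor b(f,x)\rfloor$. Hence the segment from $S_{b(f,x)}f(x)$ to $f(x)$ lies in $\mathcal N_x$. With $\lambda=a+\theta(2t)(b-a)$, the map

$$D(f,t,x)=\pi_x\Big((1-\theta(2t-1))\,S_\lambda f(x)+\theta(2t-1)\,f(x)\Big)$$

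is well defined and has the required properties. It remains admissible on each $\Gamma^s$, so $R$ is a homotopy inverse of the inclusion. ∎

**Lemma 4.7.** *Suppose that $\Gamma^0$ is semilocally contractible. Let $f_0\in\Gamma^s$, and form $\mathcal P$ with $f_1:=Rf_0$. Then there are an open neighbourhood $U$ of $f_0$ and a morphism $\sigma\colon U\to\mathcal P$ with $\operatorname{ev}\circ\sigma=\mathrm{id}_U$.*

*Proof.* By hypothesis there are an open neighbourhood $V\subseteq\Gamma^\infty$ of $f_1$ and a continuous map $H$ on $Z:=V\times\mathbb R\times M$ such that $H(g,t,x)\in N_x$ and

$$H(g,t,\cdot)=f_1\quad(t\le\tfrac13),\qquad H(g,t,\cdot)=g\quad(t\geq\tfrac23).$$

For the arc topology, we shrink $V$ so that it lies in the path component of $f_1$.

We claim that $Z$ is Lindelöf and has bump functions with arbitrarily small supports which are locally restrictions of smooth functions on $C^\infty(M,\mathbb R^d)\times\mathbb R\times M$. This is clear for the compact-open topology. For the arc topology, multiply a smooth bump function by the indicator function of a path component of an open set containing its support. Moreover, homotopic smooth sections are smoothly homotopic. So by Lemma 4.3 with $s=\infty$, the path component of $f_1$ is a continuous image of a separable Fréchet space. Thus $Z$ is a continuous image of a second countable space, which proves the claim.

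Choose countably many such bump functions $\chi_i\colon Z\to[0,1]$ and points $z_i$ with two properties: the interiors of the sets $\{\chi_i=1\}$ cover $Z$, and

$$|H(z_i)-H(z)|<\varepsilon(x,H(z))\quad\text{for all }z=(g,t,x)\in\operatorname{supp}\chi_i.$$

The functions $\phi_i=\chi_i\prod_{j<i}(1-\chi_j)$ form a locally finite partition of unity. Put $\tilde H=\sum_i\phi_iH(z_i)$ and

$$H^\sharp(g,t,x)=\pi_x\Big((1-\theta(3t))f_1(x)+\big(\theta(3t)-\theta(3t-2)\big)\tilde H(g,t,x)+\theta(3t-2)g(x)\Big).$$

The argument of $\pi_x$ is a convex combination of $H(g,t,x)$ and $\tilde H(g,t,x)$, so it lies in $\mathcal N_x$. The map $H^\sharp$ is admissible. It equals $f_1$ for $t\le0$ and $g$ for $t\geq1$.

On $U=\{f\in\Gamma^s:Rf\in V\}$, define the concatenation

$$\sigma(f)(x)(t)=H^\sharp(Rf,2t,x)+D(f,2t-1,x)-Rf(x).$$

This is a path in $N_x$ from $f_1(x)$ to $f(x)$. By 4.5, each summand defines a morphism into $C^s(M,A_1^d)$. ∎

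It remains to verify condition (b) of Proposition 3.2. If $N$ is compact, no finite power of $N$ splits off a line. The next lemma shows that the convergent sequences in $N$ do.

We regard $N$ as one of the fibres $N_x\subseteq\mathbb R^d$ and write $P=P_x$. We identify $N^d$ with the set of $d\times d$ matrices whose columns lie in $N$. Let $\mathbf c$ be the Banach space of convergent sequences $z=(z_k)$ of $d\times d$ matrices, and write $z_\infty=\lim z_k$.

**Lemma 4.8.** *There are an open set $\mathcal Z\subseteq\mathbf c$, a smooth flow $\operatorname{Fl}\colon\mathbb R\times\mathcal Z\to\mathcal Z$ and a smooth function $\tau\colon\mathcal Z\to\mathbb R$ with the following properties.*

(a) *$\mathcal Z$ contains every $z$ with $z_\infty=(p,\dots,p)$ for some $p\in N$.*

(b) *The flow preserves sequences in $N^d$. Each point of $\mathbb R\times\mathcal Z$ has a neighbourhood on which it moves only a fixed finite set of coordinates.*

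(c) *$\tau(\operatorname{Fl}_tz)=\tau(z)+t$.*

*Proof.* For a matrix $y$ with columns $y^l$, let $\eta_0(y)$ have the columns $P(y^l)e_l$. This vector field is bounded and tangent to $N^d$, and $\operatorname{tr}\eta_0(p,\dots,p)=n\geq1$ for $p\in N$. Put

$$\omega=\theta(\operatorname{tr}\eta_0),\qquad\eta=\frac{\omega}{\operatorname{tr}\eta_0}\,\eta_0,\qquad O=\{\operatorname{tr}\eta_0>\tfrac23\},\qquad\mathcal Z=\{z\in\mathbf c:z_\infty\in O\},$$

where $\eta=0$ if $\omega=0$. Then (a) holds. The field $\eta$ is smooth, bounded and tangent to $N^d$. Its trace is $\omega$, and $\omega=1$ on $O$.

Use a matrix norm with $|\operatorname{tr}y|\le|y|$. Choose a smooth $\delta\colon O\to(0,1]$ so small that every integral curve of $\eta$ starting within distance $\delta(y)$ of a point $y\in O$ stays in $O$ for all times of modulus at most $3\delta(y)$.

*The flow.* Consider the triangular system

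$$z_k'=w_k\,\eta(z_k),\qquad w_k:=\prod_{j<k}(1-\omega(z_j)).$$

It can be solved successively for all times. The coordinate $z_k$ follows the flow of $\eta$ for the time $T_k(t)=\int_0^tw_k$, and $|t|=|T_1|\geq|T_2|\geq\cdots$.

Given $z\in\mathcal Z$, put $\delta=\delta(z_\infty)$ and choose $k_0$ with $\sup_{k\geq k_0}|z_k-z_\infty|<\delta$. This is an open condition on $z$. For $k\geq k_0$ we have $w_{k+1}=0$ as long as $|T_k|\le3\delta$. Also $w_{k+1}\le w_k$ at all times. Hence

$$|T_{k+1}|\le\max(0,|T_k|-3\delta)\qquad(k\geq k_0).\tag{5}$$

So $T_k(t)=0$ for $k\geq k_0+|t|/(3\delta)$. We obtain a smooth flow on $\mathcal Z$ which satisfies (b) and fixes $z_\infty$. Along it each $\operatorname{tr}z_k$ is non-decreasing, and

$$\sum_k(\operatorname{tr}z_k)'=\sum_k(w_k-w_{k+1})=1.\tag{6}$$

*The function $\tau$.* Let $g(u)=\theta(u-1)-\theta(-u-1)$ and

$$h(z)=\sum_k2^{-k}\operatorname{tr}z_k+\sum_kg\!\left(\frac{\operatorname{tr}(z_k-z_\infty)}{\delta(z_\infty)}\right).$$

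The second sum is locally finite, so $h$ is smooth. All terms are non-decreasing along the flow, and $h$ has positive derivative along it by (6).

We claim that $h(\operatorname{Fl}_tz)\to\infty$ as $t\to\infty$. If only the coordinates with $k\le k_1$ move for $t\geq0$, then the derivative is at least $2^{-k_1}$ by (6). Otherwise, by (5), every $T_k$ with $k\geq k_0$ eventually exceeds $3\delta$. Then $\operatorname{tr}z_k$ increases by at least $3\delta$, so the $k$-th term of the second sum increases from $0$ to $1$. This proves the claim. In the same way, $h(\operatorname{Fl}_tz)\to-\infty$ as $t\to-\infty$.

The equation $h(\operatorname{Fl}_{-\tau(z)}z)=0$ therefore defines a unique function $\tau$. It satisfies (c), and it is smooth by the implicit function theorem. ∎

**Lemma 4.9.** *There is a space $X'$ with $\Gamma^s\cong X'\times C^s(M)$. The same holds for $(\Gamma^s)^{\rm arc}$.*

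*Proof.* The second assertion follows from the first by functoriality. Choose a locally finite sequence of disjoint closed coordinate balls $D_i\subseteq M$ with centres $x_i$, and trivialize $B$ near each $D_i$. Over $D_i$ we regard sections as maps into $N$.

Let $\mathbb B\subseteq\mathbb R^m$ be the open ball of radius $2$ about $0$. Choose affine embeddings $\varphi_{ikl}\colon\mathbb B\to D_i\setminus\{x_i\}$, for $k\in\mathbb N$ and $1\le l\le d$, whose images have disjoint closures and shrink to $x_i$ as $k\to\infty$. For $f\in\Gamma^s$ and $y\in\mathbb B$, put

$$z_i(f)(y)=\Big(\big(f(\varphi_{ik1}(y)),\dots,f(\varphi_{ikd}(y))\big)\Big)_{k\in\mathbb N}\in\mathcal Z.$$

This formula defines a continuous linear map $C^s(D_i,\mathbb R^d)\to C^s(\mathbb B,\mathbf c)$, because $f\circ\varphi_{ikl}\to f(x_i)$ in $C^s(\mathbb B,\mathbb R^d)$.

Take $\kappa_i$ and $\psi_i$ as in (2), for $Q=M$. Given $b\in C^s(M)$, put $b_i=(\psi_ib)\circ\kappa_i$. This function is supported in the compact set $\mathbb A\subseteq\mathbb B$. Define $b\cdot f$ by

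$$z_i(b\cdot f)(y)=\operatorname{Fl}_{b_i(y)}\big(z_i(f)(y)\big),$$

and by $b\cdot f=f$ outside the sets $\varphi_{ikl}(\mathbb B)$.

By Lemma 4.8(b) and the compactness of $\mathbb A$, this changes $f|_{D_i}$ only on finitely many of the sets $\varphi_{ikl}(\mathbb A)$, locally uniformly in $(b,f)$. Hence $b\cdot f\in\Gamma^s$. We have defined an action of the additive group $C^s(M)$ on $\Gamma^s$, and it is a morphism by Lemma 2.3. (To apply that lemma, extend the trivializations to $\mathcal N$ by means of $\pi$.) Likewise,

$$J\colon\Gamma^s\to C^s(M),\qquad J(f)=\sum_i\psi_i\cdot\big(\tau\circ z_i(f)\circ\kappa_i^{-1}\big),$$

is a morphism. By Lemma 4.8(c) and (2), $J(b\cdot f)=J(f)+b$. So $f\mapsto\big((-J(f))\cdot f,\ J(f)\big)$ is an isomorphism onto $J^{-1}(0)\times C^s(M)$. ∎

**Lemma 4.10.** *Suppose that $\Gamma^s$ has a pre-canonical structure. Then its tangent space at $f$ is isomorphic to the Fréchet space*

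$$\mathcal T_f=\{\xi\in C^s(M,\mathbb R^d):\xi(x)\in T_{f(x)}N_x\text{ for all }x\},$$

*and its topology is the arc topology.*

*Proof.* By (1), the inclusion into $C^s(M,\mathbb R^d)$ is smooth. Its derivative at $f$ is a continuous linear map $\Xi$ into $\mathcal T_f$. The fibrewise Riemannian exponential map gives a smooth map $\mathcal T_f\to\Gamma^s$, again by (1). Its derivative at $0$ is a continuous right inverse of $\Xi$.

To see that $\Xi$ is injective, let $\gamma$ be a smooth curve in $\Gamma^s$ with $\gamma(0)=f$ and $\Xi(\gamma'(0))=0$. Then $t\mapsto\gamma(|t|^{2/3})$ is $C^1$ as a curve in $C^s(M,\mathbb R^d)$. By (1) it is $C^1$ in $\Gamma^s$, which forces $\gamma'(0)=0$.

The manifold topology is locally path connected and finer than the compact-open $C^s$-topology. So it is finer than the arc topology. Conversely, let $f_k\to f$ in the arc topology, which is first countable. For large $k$ there are paths from $f$ to $f_k$ whose diameters tend to $0$, in a metric defining the compact-open $C^s$-topology. Concatenating them gives a continuous path $p$ with $p(0)=f$ and $p(1/k)=f_k$ for large $k$. By (1) with $r=0$, this path is continuous in the manifold. Hence $f_k\to f$ in the manifold. ∎

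**Theorem 4.11.** *In the setting of 4.1, the following hold for every $s$.*

(a) *$\Gamma^s$ has a pre-canonical structure if and only if $(\Gamma^0)^{\rm arc}$ is semilocally contractible.*

(b) *$\Gamma^s$ has a canonical structure if and only if $\Gamma^0$ is semilocally contractible, and this holds if and only if $\Gamma^0$ has CW homotopy type.*

*Proof.* Assume semilocal contractibility in one of the two topologies, and let $f_0\in\Gamma^s$. By Lemmas 4.7, 4.4 and 4.3, there is an open neighbourhood $U$ of $f_0$ such that $U\times\Omega$ is isomorphic to an open subset of $E$. By Lemma 4.9 and (3), $\Gamma^s$ has $\Lambda(E)^{\mathbb N}$ as a direct factor. Proposition 3.2 now provides a chart around $f_0$. As explained after Definition 2.2, these charts form the desired structure.

Conversely, manifolds are semilocally contractible. This property is invariant under homotopy equivalence: take preimages of the neighbourhoods in question. So Lemmas 4.10 and 4.6 give necessity in (a) and (b).

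Finally, a canonical $\Gamma^s$ is a metrizable Fréchet manifold, and hence has CW homotopy type [15]. So does $\Gamma^0$, by Lemma 4.6. In the other direction, CW complexes are semilocally contractible. ∎

**Corollary 4.12.** *If $M$ is finitely dominated, then $\Gamma^s$ has a canonical structure.*

*Proof.* Let $h\colon[0,1]\times M\to M$ be a homotopy with $h_1=\mathrm{id}$ and $h_0(M)\subseteq C$, where $C$ is compact. There is a continuous bundle isomorphism $h^*B\cong[0,1]\times B$ which is the identity at $t=1$. Pulling back sections along $h_t$ therefore deforms the identity of $\Gamma^0$ into a map which factors through the space of continuous sections of $B|_C$. The latter space is semilocally contractible, by linear interpolation followed by $\pi$. Hence so is $\Gamma^0$. ∎

Theorems A and B follow on taking $B=M\times N$.

**Remark 4.13.** Let $M=\mathbb R^2\setminus\mathbb Z^2$ and $K=SU(2)$. Since $M$ is homotopy equivalent to a countably infinite wedge of circles, $C(M,K)$ is homotopy equivalent to $K\times(\Omega K)^{\mathbb N}$, where $\Omega K$ is the based loop space. This product is locally path connected, so it carries its own arc topology. Each identity neighbourhood contains a whole factor $\Omega K$, which is a non-contractible retract. So the condition in Theorem B fails.

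## 5 Lie groups of mappings

Let $K$ be a regular Lie group with identity element $e$ and Lie algebra $\mathfrak k$. Thus the problem $c^{-1}c'=u$, $c(0)=e$, is solvable for each $u\in C^\infty([0,1],\mathfrak k)$, and $\operatorname{evol}_K(u):=c(1)$ is smooth in $u$. The space $\mathfrak k$ is then Mackey complete (see [14, Preliminaries]).

**Lemma 5.1.** *A pre-canonical structure on $G=C^s(M,K)$ makes $G$ a regular Lie group. The point evaluations identify its Lie algebra with $C^s(M,\mathfrak k)$.*

*Proof.* By (1), evaluation is $C^{\infty,s}$ and the group operations are smooth. So $\Xi(v)(x):=L(\operatorname{ev}_x)v$ defines a continuous Lie algebra homomorphism $\Xi\colon L(G)\to C^s(M,\mathfrak k)$. The derivative at $0$ of the smooth map $\xi\mapsto\exp_K\circ\,\xi$ is a continuous right inverse of $\Xi$.

Let $\gamma$ be a smooth curve with $\gamma(0)=e$ and $\Xi(\gamma'(0))=0$. In a chart of $K$, and locally in $x$, one sees that $(t,x)\mapsto\gamma(|t|^{2/3})(x)$ is $C^{1,s}$. As in Lemma 4.10, this forces $\gamma'(0)=0$. So $\Xi$ is an isomorphism.

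For $\xi\in C^\infty([0,1],C^s(M,\mathfrak k))\cong C^s(M,C^\infty([0,1],\mathfrak k))$ and $t\in[0,1]$, put

$$c_\xi(t)(x)=\operatorname{evol}_K\big(\lambda\mapsto t\,\xi(t\lambda)(x)\big).$$

By 2.1, this is $C^{\infty,s}$ in $((\xi,t),x)$. So $c_\xi(t)\in G$ is smooth in $(\xi,t)$. Applying the point evaluations shows that $c_\xi^{-1}c_\xi'=\xi$. ∎

Partitions of unity need not exist on $K$. We use its multiplication instead.

**Lemma 5.2.** *Let $M$ be connected, with $H_*(M;\mathbb Z)$ finitely generated. Then there are an open identity neighbourhood $U\subseteq C^s(M,K)$ and a morphism $\sigma\colon U\to C^s(\mathbb R\times M,K)$ with $\sigma(f)(0,\cdot)=e$ and $\sigma(f)(1,\cdot)=f$.*

*Proof.* *Step 1: a homotopy of words.* Triangulate $M$. The suspension $\Sigma M$ is simply connected and has finitely generated homology, so it is homotopy equivalent to a finite complex [7, Proposition 4C.1]. Its identity is therefore homotopic to a map into $\Sigma C$, for a finite subcomplex $C\subseteq M$ containing the base point. Thus $\Sigma M\to\Sigma(M/C)$ is null-homotopic, and so is its adjoint $M\to\Omega\Sigma(M/C)$.

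Let $\mathcal J$ be the James reduced product of $M/C$. Its points are the finite words with letters in $M\setminus C$. Each compact subset of $\mathcal J$ lies in the subspace $\mathcal J_n$ of words of length at most $n$, for some $n$, and $\mathcal J_n$ is a quotient of $(M/C)^n$. The natural map $\mathcal J\to\Omega\Sigma(M/C)$ is a weak homotopy equivalence [7, Theorem 4J.1]. So there is a continuous map $h\colon\mathbb R\times M\to\mathcal J$ such that $h(t,x)$ is the empty word for $t\le\frac13$ and the image of $x$ for $t\geq\frac23$.

*Step 2: smoothing the letters.* Fix a complete Riemannian metric on $M$, and let $O_\rho$ be the open $\rho$-neighbourhood of $C$. Let $Y$ be the set of pairs $(z,i)$, where $z\in\mathbb R\times M$ and $i$ is a position in the word $h(z)$. Let $a(z,i)$ be the letter in this position.

Suppose that $h(z_0)=a_1\cdots a_j$. Choose $\rho\in(0,1]$ and open neighbourhoods $V_i$ of $a_i$ which are disjoint from $O_\rho$. Consider the words which belong to $V_1\times\dots\times V_j$ once their letters in $O_\rho$ are deleted. They form an open subset of each $\mathcal J_n$. So for $z$ near $z_0$, the word $h(z)$ has exactly $j$ letters outside $O_\rho$. Their positions define local sections $y_1(z),\dots,y_j(z)$ of $Y\to\mathbb R\times M$.

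Shrinking $\rho$ and the $V_i$ shows that each $a\circ y_i$ is continuous, and that two such sections which meet at a point agree near it. Distinct positions in one word lie on disjoint sections. Hence these sections make $Y$ a Hausdorff manifold on which $a$ is continuous and whose projection to $\mathbb R\times M$ is a local diffeomorphism. Its components are second countable by the Poincaré–Volterra theorem.

The map $a$ is smooth where $t>\frac23$. Whitney approximation [11, Chapter 6] gives a smooth map $\tilde a\colon Y\to M$ which is at distance less than $1$ from $a$ and equals $a$ where $t\geq1$.

*Step 3: the contraction.* For $g\in C^s(M,K)$ with $g|_{O_2}=e$, define the ordered product

$$W(g)(z)=\prod_ig(\tilde a(z,i)).$$

Letters in $O_1$ contribute the factor $e$. Near $z_0$ we therefore have $W(g)=\prod_{i=1}^jg\circ\tilde a\circ y_i$, on a neighbourhood independent of $g$. Hence $W$ is a morphism into $C^s(\mathbb R\times M,K)$. It satisfies $W(g)(0,\cdot)=e$ and $W(g)(1,\cdot)=g$.

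Let $\kappa$ be a chart of $K$ on an identity neighbourhood $V$, with convex image and $\kappa(e)=0$. Choose a smooth compactly supported function $\chi\colon M\to[0,1]$ with $\chi|_{O_2}=1$. Put $U=\{f:f(\operatorname{supp}\chi)\subseteq V\}$. For $f\in U$, let $f_t=\kappa^{-1}(\theta(t)\chi\cdot\kappa\circ f)$ on $\operatorname{supp}\chi$, and $f_t=e$ elsewhere. Then

$$\sigma(f)(t,\cdot):=W(ff_1^{-1})(t,\cdot)\,f_t$$

has the required properties. ∎

**5.3. Proof of Theorem C.** Suppose first that $\dim K<\infty$. The case $\dim K=0$ is trivial. Otherwise, Lemma 5.2 with $s=0$, together with translations, shows that $C(M,K)$ is semilocally contractible. Theorem A and Lemma 5.1 give the assertion for every $s$.

Now let $K$ be any regular Lie group, and put $G=C^\infty(M,K)$. For every $Q$, the map $c\mapsto c^{-1}\partial_tc$ is an isomorphism of spaces

$$\{c\in C^\infty(\mathbb R\times Q,K):c(0,\cdot)=e\}\ \cong\ C^\infty(\mathbb R\times Q,\mathfrak k).\tag{7}$$

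Indeed, it is the morphism $c\mapsto\partial_tc\in C^\infty(\mathbb R\times Q,TK)$ followed by pushforward with the Maurer–Cartan form. Its inverse is given by $c(t,x)=\operatorname{evol}_K(\lambda\mapsto t\,u(t\lambda,x))$. This is smooth in $(u,t,x)$, so Lemma 2.3 applies.

Take $Q=M$, and denote the two sides of (7) by $\mathcal P$ and $E$. Let $\operatorname{ev}\colon\mathcal P\to G$ be evaluation at $t=1$, with kernel $\Omega$. For $U$ and $\sigma$ from Lemma 5.2, the map

$$U\times\Omega\to\operatorname{ev}^{-1}(U),\qquad(f,c)\mapsto\sigma(f)\,c,$$

is an isomorphism. This is condition (a) of Proposition 3.2.

Being connected and non-compact, $M$ contains a closed embedded line $\iota\colon\mathbb R\to M$. Choose a smooth function $\beta\colon M\to\mathbb R$ with $\beta\circ\iota=\mathrm{id}$. The homomorphism $\iota^*\colon G\to C^\infty(\mathbb R,K)$ has the section $\beta^*$. By (7), with $Q$ a point,

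$$G\cong\ker\iota^*\times K\times C^\infty(\mathbb R,\mathfrak k).$$

Lemma 2.5(b) gives $\mathfrak s(E)^{\mathbb N}\prec C^\infty(\mathbb R,\mathfrak k)$. So condition (b) of Proposition 3.2 holds as well, and we obtain a chart around the identity. Translations are isomorphisms of the space $G$, so $G$ has a canonical structure. Lemma 5.1 completes the proof. ∎

In [14], a Lie group structure on $C^\infty(M,K)$ is called *compatible with evaluations* if its Lie algebra is $C^\infty(M,\mathfrak k)$ and each $\operatorname{ev}_x$ is smooth, with $L(\operatorname{ev}_x)=\operatorname{ev}_x$. No topology is prescribed.

**Proposition 5.4.** *Let $M$ be connected and non-compact, and let $0<\dim K<\infty$. Then $G=C^\infty(M,K)$ has a regular Lie group structure compatible with evaluations if and only if $C(M,K)^{\rm arc}$ is semilocally contractible.*

*Proof.* Sufficiency follows from Theorem B and Lemma 5.1. For necessity, by Lemma 4.6 it suffices to show that the topology of such a structure is the arc topology. Both are first countable group topologies, so we compare sequences $f_k$ converging to $e$. Compatibility with evaluations implies that $\operatorname{evol}_G$ is computed pointwise by $\operatorname{evol}_K$.

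Suppose that $f_k\to e$ in the Lie group. Segments in a chart give $f_k=\operatorname{evol}_G(\xi_k)$ for large $k$, with $\xi_k\to0$. Pointwise evolution is continuous into the compact-open $C^\infty$-topology, hence into the arc topology. So $f_k\to e$ in the arc topology.

Conversely, let $f_k\to e$ in the arc topology, and take $\kappa$ and $V$ as in Lemma 5.2. For large $k$ there are smooth homotopies $c_k\colon[0,1]\times M\to K$ from $e$ to $f_k$ which map $[0,1]\times M_k$ into $V$. Here the $M_k$ are open sets, and each compact subset of $M$ lies in almost all of them.

Choose smooth functions $\chi_k\colon M\to[0,1]$, supported in $M_k$, which are eventually $1$ on each compact set. On $M_k$, replace $\kappa\circ c_k$ by

$$(1-\chi_k)\,\kappa\circ c_k+\chi_k\,t\,\kappa\circ f_k.$$

The new homotopies have the same ends and converge to $e$ in $C^\infty([0,1]\times M,K)$. So $\xi_k=c_k^{-1}\partial_tc_k\to0$, and $f_k=\operatorname{evol}_G(\xi_k)\to e$ in the Lie group. ∎
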